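\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\newcommand{\cP}{\mathcal P}
\newcommand{\cK}{\mathcal K}
\newcommand{\cA}{\mathcal A}
\newcommand{\NN}{\mathbb N}
\newcommand{\E}{\mathbb E}
\newcommand{\Fb}{\overline F}
\newcommand{\surv}{\text{survival}}
\DeclareMathOperator{\val}{val}

\title{The price of agnostic insurance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An insurer watches losses generated by an unknown model $p$ from a known class
$\cP$, enters a contract after a finite time, and must then stay solvent
forever. Santhanam and Anantharam characterized the i.i.d.\ classes for which
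this is possible when premiums may be arbitrarily large. We determine what such
insurance must cost.

Let $\mu_p$ be the mean loss, and call $h(p)=\limsup_{q\to p}\mu_q-\mu_p$ the
\emph{hidden mean}. Suppose that the premium is fixed at entry, and that the
insured will pay less than $c(p)$ per period. We show that the best survival
probability that can be guaranteed over $\cP$ is exactly
\[
\inf_{p\in\cP}\ \sigma_p\cdot\Bigl(1-\frac{h(p)}{c(p)-\mu_p}\Bigr)^{+},
\]
where $\sigma_p$ is the survival probability of an insurer who knows $p$. This
holds at every level of capital, for every class of i.i.d.\ losses on the
natural numbers, and more generally for every uniformly ergodic class of
stationary losses. With ample capital, the price of ruin probability $\eta$ is
therefore $\mu_p+h(p)/\eta$.

For i.i.d.\ classes closed under countable mixtures and continuous $c$, no rule
for adjusting premiums does better, even if only their long-run average is
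restricted. We also characterize insurability when premium increases are capped,
and when demand and losses depend on the price to which the insurer commits.
\end{abstract}

\section{Introduction}

Classical ruin theory begins with a known loss distribution. One of its first
conclusions is that any premium above the mean loss will do: with enough capital,
the probability of ever going bankrupt is as small as desired~\cite{AA10}. For a
new kind of risk, however, the insurer knows only a class $\cP$ of possible
models, and has to learn the rest from data.

Santhanam and Anantharam~\cite{SA15} gave this problem a precise form. The
insurer may observe losses for as long as it likes, but must enter with
probability one, and from then on must pay every loss. They proved that an
i.i.d.\ class can be insured with arbitrarily small ruin probability iff each of
its members has a neighborhood with uniformly bounded percentiles.

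Their theorem leaves premiums entirely free. The premiums may increase without
bound, and need bear no relation to the risk. The concluding section
of~\cite{SA15} asks what happens when premiums must be stable, when the insured
can decline, and when losses are dependent. Behind these questions lies the one
that ruin theory was built to answer: \emph{how much does the insurer have to
charge?}

\paragraph{Hidden mean}
The answer involves a single local quantity. Models that are statistically very
close to $p$ may have a mean that exceeds $\mu_p$ by some amount $h$, carried by
events too rare to have been seen. Think of a claim of enormous size $\ell$
that arrives with probability $h/\ell$ per period. At premium $c$, the reserve
needs about $\ell/(c-\mu_p)$ periods to cover it. The chance that the claim comes
first is of order $h/(c-\mu_p)$, whatever $\ell$ is. Since $\ell$ can be
arbitrarily large, neither capital nor patience removes this risk. We show that
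this ratio is the exact cost of not knowing the model, however the rare claims
are spread over sizes or clustered in time, and that there is no other cost.

\paragraph{Data-derived guarantees}
That rare large values obstruct inference about a mean goes back to Bahadur and
Savage~\cite{BS56}. The local point of view of~\cite{SA15} was carried over to
universal compression in~\cite{SAS22}. Wu and Santhanam~\cite{WS20} studied
prediction with finitely many errors, including loss domination, and stopping
rules that certify the last error. For i.i.d.\ hypothesis testing, recent
characterizations are due to Ramdas~\cite{Ram26} and Boeken et
al.~\cite{BSGM26}. As far as they concern insurance, these works decide whether
a scheme exists. They do not constrain its premiums.

\paragraph{Ruin under model uncertainty}
Blanchet and Murthy~\cite{BM19} compute worst-case finite-horizon ruin
probabilities over optimal transport balls. Henkes, van Parys and
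Zwart~\cite{HPZ26} obtain data-driven capital buffers in a large deviations
regime, where ruin probabilities decay exponentially in the capital. Here the
class is arbitrary, the horizon is infinite, and the ruin probability need not
decay in the capital at all. The classical result closest to our analysis is
the continuity theorem for queues~\cite{Bor76,BFL90}, by which ruin probabilities
converge when the input processes \emph{and their means} converge. We need the
limit when the means converge to the wrong value.

\paragraph{Results}
Our main result, Theorem~\ref{thm:main}, is the formula in the abstract. It
reduces the agnostic problem to the classical one.
Theorem~\ref{thm:any} is a strong converse for convex classes, which applies to
every way of adjusting premiums after entry. It implies that a convex class can be insured at
an asymptotically fair price iff the mean is continuous on it. These results are
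stated in Section~\ref{s:rsl}, illustrated in Section~\ref{s:ex}, and proved in
Sections~\ref{s:ncs} and~\ref{s:sff}.

It was conjectured informally in~\cite{SA15} that all problems of this kind are
governed by local complexity. Theorem~\ref{thm:local} proves an exact form of
this for uniformly ergodic data on a countable alphabet.
Section~\ref{s:two} treats capped premium increases and price-dependent demand.

\section{Precise formulation of the problem}

Losses $X_1,X_2,\ldots$ take values in $\NN=\{0,1,\ldots\}$. We write $X$ for
the whole sequence, $X^n$ for its first $n$ terms, $S_n=X_1+\dots+X_n$, and
$T^nX=(X_{n+1},X_{n+2},\ldots)$. A \emph{model class} $\cP$ is a nonempty set of
stationary ergodic laws for $X$. For a finite string $w$ of length $|w|$, let
$p(w):=p(X^{|w|}=w)$, and let $\mu_p:=\E_pX_1$. An i.i.d.\ model is identified
with its marginal, whose tail is $\Fb_p(x):=p(X_1>x)$. We use $x^+=\max(x,0)$ and
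$x^-=\max(-x,0)$.

The insurer may use a random seed that is independent of the losses. Stopping
times and decisions may depend on the seed, and probabilities under $p$ include
it.

\begin{definition}
A \emph{scheme} consists of an entry time $\tau\ge0$, a capital
$U\in[0,\infty)$, and premiums $\Pi_1,\Pi_2,\ldots\in[0,\infty)$. The entry time
is a stopping time that is almost surely finite under every $p\in\cP$. The
capital is determined at time $\tau$, and $\Pi_n$ at time $\tau+n-1$. The scheme
\emph{survives} if
\[
X_{\tau+n}\le R_n:=U+\sum_{i\le n}\Pi_i-\sum_{i<n}X_{\tau+i}
\qquad\text{for all }n\ge1,
\]
and is \emph{ruined} otherwise. It is a \emph{level contract} if all the $\Pi_n$
equal one number $C$, determined at time $\tau$.
\end{definition}

What the insured is willing to pay may depend on the true risk.

\begin{definition}
A \emph{tariff} is a lower semicontinuous function $c:\cP\to(0,\infty)$, for the
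topology of Section~\ref{ss:close}, with $c(p)>\mu_p$ for all $p$. Its
\emph{loading} is $g(p):=c(p)-\mu_p$.
\end{definition}

When all means are finite, $(1+\alpha)\mu_p+\beta$ is a tariff for any
$\alpha\ge0$ and $\beta>0$. So is any constant that exceeds all the means. Since
$p$ is unknown, we ask that the tariff be respected with confidence arbitrarily
close to one.

\begin{definition}
For a tariff $c$ and a capital limit $u\in[0,\infty]$, let
\[
V(\cP,u,c):=\lim_{\delta\downarrow0}\ \sup\ \inf_{p\in\cP}p(\surv),
\]
where the supremum is over level contracts with $U\le u$ and
$p(C<c(p))\ge1-\delta$ for all $p\in\cP$. Define $V^*(\cP,c)$ in the same way,
with the supremum over \emph{all} schemes such that
\begin{equation}\label{eq:avg}
p\Bigl(\limsup_{n\to\infty}\frac1n\sum_{i\le n}\Pi_i\le c(p)\Bigr)\ge1-\delta
\qquad\text{for all }p\in\cP.
\end{equation}
\end{definition}

The case $u=\infty$ lets the insurer raise any finite capital when it enters.
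Clearly $V^*(\cP,c)\ge V(\cP,\infty,c)$. Condition~\eqref{eq:avg} is very weak.
It permits any finite number of surcharges, of any size and at times chosen from
the data.

\section{Statement of the main results}\label{s:rsl}

\subsection{Close models}\label{ss:close}

Enumerate the finite strings as $w_1,w_2,\ldots$, and let
\[
d(p,q):=\sum_{j\ge1}2^{-j}|p(w_j)-q(w_j)|.
\]
This makes $\cP$ a separable metric space. By Scheff\'e's lemma, $q\to p$ implies
that the law of each $X^N$ converges in total variation. We will often use the
consequence that
\begin{equation}\label{eq:cont}
q\mapsto\E_qf\ \text{ is continuous for every bounded function $f$ of $X^N$ and the seed.}
\end{equation}
On i.i.d.\ models, $d$ induces the $\ell_1$ topology of the marginals, as
in~\cite{SA15}. Limits as $q\to p$ are taken within $\cP$, and $q=p$ is allowed.

Let $\hat q_n(w)$ be the relative frequency of $w$ in $X^n$. By the ergodic
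theorem, $d(\hat q_n,q)\to0$ almost surely under $q$. We call $\cP$
\emph{uniformly ergodic} (compare~\cite{Nob06}) if
\[
\sup_{q\in\cP}q\bigl(d(\hat q_n,q)\ge\epsilon\bigr)\to0
\qquad\text{for every }\epsilon>0.
\]
By Chebyshev's inequality, every class of i.i.d.\ models is uniformly ergodic. So
is every class whose strong mixing coefficients are bounded by a common sequence
tending to zero. The condition does not restrict the tails of the losses.

\subsection{Hidden mean and classical survival}

By Fatou's lemma, the mean is lower semicontinuous. If $\mu_p<\infty$, the
\emph{hidden mean} of $\cP$ at $p$ is
\[
h(p):=\limsup_{q\to p}\mu_q-\mu_p\in[0,\infty].
\]
Thus $h(p)=0$ iff the mean is continuous at $p$. For a number $c>\mu_p$, put
\[
\theta_p(c):=\Bigl(1-\frac{h(p)}{c-\mu_p}\Bigr)^+ .
\]

Let $G(v,c)$ be the set of loss sequences with $S_n<v+cn$ for all $n\ge1$, and
define
\[
\sigma_p(u,c):=\sup\ p\bigl(T^{|w|}X\in G(v,c)\bigm| X^{|w|}=w\bigr).
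\]
The supremum is over finite $v\in[0,u]$ and strings $w$ with $p(w)>0$. This is
the survival probability of an insurer who knows $p$ and may wait for a
favorable moment, and it does not involve $\cP$. For i.i.d.\ $p$ and finite $u$,
it is the classical quantity $p(G(u,c))$. For $c>\mu_p$, the ergodic theorem
gives $\sigma_p(\infty,c)=1$.

\subsection{The necessary and sufficient price}

\begin{theorem}\label{thm:main}
For every uniformly ergodic class $\cP$, every tariff $c$ and every
$u\in[0,\infty]$,
\[
V(\cP,u,c)=\inf_{p\in\cP}\ \sigma_p(u,c(p))\,
\Bigl(1-\frac{h(p)}{c(p)-\mu_p}\Bigr)^+ .
\]
In particular, for $0<\eta<1$, we have $V(\cP,\infty,c)\ge1-\eta$ iff
\begin{equation}\label{eq:price}
c(p)\ \ge\ \mu_p+\frac{h(p)}{\eta}\qquad\text{for all }p\in\cP.
\end{equation}
\end{theorem}

The right side of~\eqref{eq:price} equals $(\mu+h)/\eta-(1/\eta-1)\mu$, which is
upper semicontinuous. When it is finite on $\cP$, it is therefore the pointwise
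infimum of the continuous tariffs above it. In this sense it is the price of
insuring $p$ within $\cP$.

An insurer that keeps learning after entry might hope to charge less. Call an
i.i.d.\ class \emph{convex} if its set of marginals is closed under countable
mixtures. This includes every $\ell_1$-closed convex set of marginals.

\begin{theorem}\label{thm:any}
Let $\cP$ be a convex i.i.d.\ class, and let $c$ be a tariff with loading $g$.
\begin{enumerate}
\item[(a)] If $c$ is continuous, then
$V^*(\cP,c)=V(\cP,\infty,c)=\inf_p\,\bigl(1-h(p)/g(p)\bigr)$.
\item[(b)] If $g$ is continuous, then $V^*(\cP,c)=\inf_p\,\exp\bigl(-h(p)/g(p)\bigr)$.
\end{enumerate}
\end{theorem}

So level contracts are optimal among all schemes for a continuous tariff. In
case (b) the tariff rises with the hidden losses, so the insurer can pass them on
once they occur. Even this only lowers the required loading from $h/\eta$ to
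$h/\ln\frac1{1-\eta}$.

Call a scheme \emph{asymptotically fair} if
$\limsup_n\frac1n\sum_{i\le n}\Pi_i\le\mu_p$ almost surely under every $p\in\cP$.

\begin{corollary}\label{cor:fair}
Let $\cP$ be uniformly ergodic with finite means. If the mean is continuous on
$\cP$, then for every $\eta>0$ some asymptotically fair scheme has ruin
probability less than $\eta$ under all $p\in\cP$. If $\cP$ is a convex i.i.d.\
class and the mean is not continuous, then every asymptotically fair scheme has
$\sup_{p\in\cP}p(\mathrm{ruin})=1$.
\end{corollary}

\section{Examples}\label{s:ex}

The classes in the first three examples are i.i.d., convex and tight. They are all
insurable in the sense of~\cite{SA15}, but at quite different prices.

\begin{example}[Moment bounds]
If $\cP=\{p:\E_pX_1^2\le M\}$, then $h\equiv0$ by uniform integrability, and any
positive loading suffices. If $\cP=\{p:\mu_p\le M\}$, then $h(p)=M-\mu_p$, as one
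sees by mixing $p$ with a small and distant atom. The price is then
$\mu_p+(M-\mu_p)/\eta$. It is highest for the model with no losses at all, where
the whole of $M$ may be hidden.
\end{example}

\begin{example}[Wasserstein balls]
Let $\mu_{p_0}<\infty$ and $W(p):=\sum_{x\in\NN}|\Fb_p(x)-\Fb_{p_0}(x)|$, and take
$\cP=\{p:W(p)\le r\}$. By dominated convergence, $W(p)-\mu_p$ is continuous.
Hence $h(p)\le r-W(p)$, and distant atoms give equality. The price is
$\mu_p+(r-W(p))/\eta$.
\end{example}

\begin{example}[Relative entropy balls]
Let $p_0(x)=(1-e^{-\lambda})e^{-\lambda x}$ and $\cP=\{p:D(p\|p_0)\le r\}$, in
nats. We have $D(p\|p_0)=\lambda\mu_p-H(p)-\ln(1-e^{-\lambda})$. The entropy
satisfies $H(p)\le1+\ln(1+\mu_p)$, so the mean is bounded on $\cP$. Entropy is
continuous on sets with bounded mean. As in the previous example,
$h(p)=(r-D(p\|p_0))/\lambda$. Thus an arbitrarily small ball around a geometric
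distribution already rules out asymptotically fair insurance.
\end{example}

The next two examples show that the hypotheses of the theorems cannot simply be
dropped.

\begin{example}[Uniform ergodicity]
Let $\cP$ consist of the all-zero process and the stationary symmetric Markov
chains on $\{0,1\}$ with switching probabilities in $(0,1/2]$. Then $h\equiv0$.
Let the tariff be $1/4$ at the zero process, which is isolated, and $1$
elsewhere. A contract that respects it must, with high probability, enter with
$C<1/4$ on some finite run of zeros. A chain that switches rarely enough begins
with this run with probability close to $1/2$, and ruin is then certain. So
$V(\cP,\infty,c)\le1/2$, whereas the formula gives $1$.
\end{example}

\begin{example}[Convexity]\label{ex:marker}
For $k\ge2$, let $q_k$ put mass $1/k$ at $1$, mass $1/k^2$ at $k^2$, and the rest
at $0$. Let $\cP$ consist of the $q_k$ and their limit, the point mass at $0$, and
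let $c\equiv2$. The hidden mean is $1$ at the limit and $0$ elsewhere, so
$V(\cP,\infty,c)=1/2$.

However, $V^*(\cP,c)=1$, because small losses give warning of large ones. Enter
at once at premium $2$, with enough capital to make the ruin probability at most
$\epsilon$ for all $k<1/\epsilon$. If the first loss of size $1$ occurs at time
$s$, levy one surcharge large enough to do the same for all $k\le s/\epsilon$.
For $k\ge1/\epsilon$, a loss of $k^2$ precedes time $s$ with probability
$1/(k+1)\le\epsilon$, and $q_k(s<\epsilon k)\le\epsilon$. The ruin probability is
therefore at most $3\epsilon$ throughout $\cP$.
\end{example}

\section{Necessity of the price}\label{s:ncs}

\subsection{Level contracts}

The main tool is Lemma~\ref{lm:factor} in the Appendix. It says that when
$q_k\to p$ while part of the mean escapes, the probability of survival is
multiplied by a constant factor. The factor does not depend on the capital or on
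what was observed before entry. This gives the upper bound on $V$ in
Theorem~\ref{thm:main}, without using uniform ergodicity.

\begin{proposition}\label{pr:ncs}
Let $p\in\cP$, $c>\mu_p$ and $\delta>0$. Every level contract with $U\le u$ and
$p(C<c)\ge1-\delta$ satisfies
\[
\inf_{q\in\cP}q(\mathrm{survival})\le\sigma_p(u,c)\,\theta_p(c)+2\delta .
\]
\end{proposition}

\begin{proof}
Pick $q_k\to p$ in $\cP$ with $\mu_{q_k}\to\mu_p+h(p)$. The contract enters
almost surely under $p$, so for some $N$ the event $E=\{\tau\le N,\ C<c\}$ has
$p(E)\ge1-2\delta$. By~\eqref{eq:cont}, $q_k(E)\to p(E)$. On $E$, survival implies
$T^\tau X\in G(U,c)$. Lemma~\ref{lm:factor} gives
\[
\limsup_k q_k(\surv)\le2\delta+\theta_p(c)\,p\bigl(E,\ T^\tau X\in G(U,c)\bigr).
\]
Conditioning on the seed and on the string observed up to entry shows that the
last probability is at most $\sigma_p(u,c)$.
\end{proof}

\subsection{Arbitrary schemes}\label{ss:any}

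We now prove the upper bounds in Theorem~\ref{thm:any}. As
Example~\ref{ex:marker} shows, the models $q_k$ themselves need not cause any
trouble, since the scheme may recognize each of them in time. We will find a
mixture of them for which it fails.

Fix $p$, and write $\mu,h,g$ for $\mu_p,h(p),g(p)$. We may assume $h>0$. The mean
is bounded on $\cP$, since otherwise some countable mixture would have infinite
mean. Hence $h<\infty$. Pick $q_k\to p$ with $\mu_{q_k}\to\mu+h$. Since
$\E_{q_k}\min(X_1,t)\to\E_p\min(X_1,t)\le\mu$,
\begin{equation}\label{eq:tail}
\liminf_k\E_{q_k}(X_1-t)^+\ge h\qquad\text{for every }t\ge0 .
\end{equation}
Consider case (a) first. As $c(q_k)>\mu_{q_k}$ and $c$ is continuous, $g\ge h$.
Fix an integer $m\ge1$, a number $0<\epsilon<h$, and a scheme
satisfying~\eqref{eq:avg} with $0<\delta<1$.

\paragraph{A compact set of mixtures}
Let
\[
\cK:=\Bigl\{p+\sum_k\alpha_k(q_k-p):\ \alpha_k\ge0,\ \sum_k\alpha_k\le1\Bigr\}\subseteq\cP .
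\]
The set of weights is compact in the product topology, and the map to $\cK$ is
continuous because $|q_k-p|_1\to0$. So $\cK$ is compact and convex. Discarding
finitely many $q_k$, we may assume that $\mu_{q_k}\ge\mu+h-\epsilon$ for all $k$,
and that $c\le c(p)+\epsilon$ on $\cK$. In particular, all means on $\cK$ are at
least $\mu$.

We choose finite mixtures $r_1,\ldots,r_m$ of the $q_k$ in turn. Given
$r_1,\ldots,r_{j-1}$, put
\[
\cK_j:=\frac{r_1+\dots+r_{j-1}}m+\Bigl(1-\frac{j-1}m\Bigr)\cK,
\qquad
g_j:=g-\frac{(j-1)h}m+3\epsilon>0 .
\]
Then $\cK_j\subseteq\cK$ is compact, and $c(r)-\mu_r\le g_j-\epsilon$ for all
$r\in\cK_j$. By~\eqref{eq:avg} and the strong law of large numbers,
\begin{equation}\label{eq:slope}
r\bigl(R_n\le g_jn\text{ for all large }n\bigr)\ge1-\delta
\qquad\text{for all }r\in\cK_j .
\end{equation}

\paragraph{Choice of $r_j$}
Let $b_j:=h/g_j$, and define
\[
Z_k:=\min\Bigl\{b_j,\ \sum_{n\ge1}\Fb_{q_k}(R_n)\Bigr\},
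\qquad f_k(r):=\E_rZ_k .
\]
Here the reserves are produced by data from $r$, but are measured against the tail
of $q_k$. Restricting the sum to $\tau+n\le N$ gives a function of $r$ that is
continuous by~\eqref{eq:cont}, and that increases to $f_k$ as $N\to\infty$. So
$f_k$ is lower semicontinuous.

If $R_n\le g_jn$ for all $n\ge n_0$, then
\[
\sum_{n\ge1}\Fb_{q_k}(R_n)\ge\sum_{n\ge n_0}\Fb_{q_k}(g_jn)
\ge\frac1{g_j}\E_{q_k}(X_1-g_jn_0)^+,
\]
and $Z_k\to b_j$ by~\eqref{eq:tail}. By~\eqref{eq:slope} and Fatou's lemma,
$\liminf_kf_k(r)\ge(1-\delta)b_j$ for every $r\in\cK_j$. By Fatou's lemma again,
$\sup_k\int f_k\,d\pi\ge(1-\delta)b_j$ for every probability measure $\pi$ on
$\cK_j$.

We make this bound uniform in $r$ by taking convex combinations, as in Mazur's
lemma. Fan's minimax theorem~\cite{Fan53} states that
$\min_\pi\sup_\alpha F=\sup_\alpha\min_\pi F$ when $\pi$ ranges over a compact
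convex set, $\alpha$ ranges over a convex set, and $F$ is convex and lower
semicontinuous in $\pi$ and concave in $\alpha$. Apply it to
$F(\pi,\alpha)=\sum_k\alpha_k\int f_k\,d\pi$, with $\alpha$ a finitely supported
probability vector. We obtain an $\alpha$ for which $W_j:=\sum_k\alpha_kZ_k$
satisfies
\begin{equation}\label{eq:mazur}
\E_rW_j\ge(1-2\delta)b_j\qquad\text{for all }r\in\cK_j .
\end{equation}
Set $r_j:=\sum_k\alpha_kq_k$. On every sample path, $0\le W_j\le b_j$ and
$W_j\le\sum_n\Fb_{r_j}(R_n)$.

\paragraph{Probability of survival}
Let $q:=(r_1+\dots+r_m)/m$. This model belongs to every $\cK_j$,
so~\eqref{eq:mazur} applies to it for every $j$. Put $W:=\frac1m\sum_jW_j$ and
$\lambda:=\frac1m\sum_jb_j$. Then
\[
\sum_n\Fb_q(R_n)\ge W,\qquad W\le\lambda,\qquad\E_qW\ge(1-2\delta)\lambda .
\]
Markov's inequality for $\lambda-W$ gives
$q\bigl(W<(1-\sqrt\delta)\lambda\bigr)\le2\sqrt\delta$. By Lemma~\ref{lm:hazard},
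\[
q(\surv)\le e^{-(1-\sqrt\delta)\lambda}+2\sqrt\delta .
\]
The number $\lambda$ depends on neither $\delta$ nor the scheme, so
$V^*(\cP,c)\le e^{-\lambda}$. Letting $\epsilon\to0$ and then $m\to\infty$,
\[
\lambda=\frac hm\sum_{j=1}^m\frac1{g_j}\ \longrightarrow\
\int_0^h\frac{ds}{g-s}=-\ln\Bigl(1-\frac hg\Bigr)\in(0,\infty].
\]
Thus $V^*(\cP,c)\le1-h/g$, as required in (a).

In case (b), take $m=1$ and $g_1=g+3\epsilon$. Continuity of the loading lets us
assume $c(r)-\mu_r\le g+\epsilon$ on $\cK$, so~\eqref{eq:slope} holds. The same
argument gives $V^*(\cP,c)\le e^{-h/(g+3\epsilon)}$, and we let $\epsilon\to0$.
\qed

\section{Sufficiency of the price}\label{s:sff}

We design a contract for a neighborhood of each model, and then use the data to
choose among these contracts.

\subsection{From neighborhoods to the whole class}

As in~\cite{SA15}, we pass to a countable cover. With dependent losses there is
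a further difficulty: the neighborhood selected by the data may be correlated
with the future. We therefore make the selection almost independent of the data,
given the model. The device of random radii is borrowed from metric
partitioning~\cite{CKR05}, and randomized rounding serves a similar purpose in
replicable learning~\cite{ILPS22}.

\begin{lemma}\label{lm:restart}
Let $\cP$ be uniformly ergodic, let $B_p$ be a neighborhood of $p$ for each
$p\in\cP$, and let $\delta>0$. There are models $p_i\in\cP$, deterministic times
$t_1<t_2<\cdots$, and a random index $I$ with $\{I=i\}$ determined by $X^{t_i}$
and a seed, such that the following holds for every $q\in\cP$. The index $I$ is
almost surely finite, and there is an index $J$, depending only on $q$ and the
seed, with
\[
q\in B_{p_J}\qquad\text{and}\qquad q(I\ne J)\le\delta .
\]
\end{lemma}

\begin{proof}
Choose $r_p>0$ so that $B_p$ contains the open ball of radius $2r_p$ about $p$.
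By separability, countably many of the open balls of radius $r_p$ cover $\cP$.
List their centers as $p_1,p_2,\ldots$, repeating each infinitely often, and let
$r_i:=r_{p_i}$. Put $\epsilon_i:=\delta2^{-i}r_i/3$. Choose increasing $t_i$ with
\[
q\bigl(d(\hat q_{t_i},q)\ge\epsilon_i\bigr)\le\delta2^{-i}/3\qquad\text{for all }q\in\cP.
\]
The seed consists of independent $\rho_i$, uniform on $[r_i,2r_i]$. Set
\[
I:=\min\{i:d(\hat q_{t_i},p_i)<\rho_i\},\qquad
J:=\min\{i:d(q,p_i)<\rho_i\}.
\]
Some center has $d(q,p_i)<r_i$. Hence $J$ is finite, and $q\in B_{p_J}$. That
center recurs infinitely often and $d(\hat q_n,q)\to0$, so $I$ is almost surely
finite. If $I\ne J$, then for some $i$ either $d(\hat q_{t_i},q)\ge\epsilon_i$ or
$|\rho_i-d(q,p_i)|\le\epsilon_i$. These events have total probability at most
$\sum_i\delta2^{-i}(\frac13+\frac23)=\delta$.
\end{proof}

Suppose now that each $p$ comes with a \emph{local rule} whose stopping time is
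bounded. The \emph{combined rule} waits until $t_I$, and then runs the rule of
$p_I$ on $T^{t_I}X$ with a fresh seed. It stops almost surely under every
$q\in\cP$. Except with probability $\delta$, it coincides with the rule of $p_J$
run on $T^{t_J}X$. Given the first seed, $J$ is fixed and $T^{t_J}X$ has law $q$.
Therefore:
\begin{quote}
$(*)$ A bound on a probability, or on the expectation of a $[0,1]$-valued payoff,
that each local rule satisfies on its own $B_p$ is satisfied by the combined rule
on all of $\cP$, up to an error $\delta$.
\end{quote}
The events and payoffs here may depend on the model, on the decisions made, and
on the losses after stopping.

This principle is not specific to insurance. Consider any problem in which a rule
stops at a time $\tau$, takes a decision $D$ in some measurable space, and earns
$f(q,D,T^\tau X)\in[0,1]$ under $q$, where each $f(q,\cdot,\cdot)$ is measurable.
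For $B\subseteq\cP$, let $\val(B)$ be the supremum of $\inf_{q\in B}\E_qf$ over
the rules that stop almost surely under all $q\in B$.

\begin{theorem}\label{thm:local}
For every such problem and every uniformly ergodic class,
\[
\val(\cP)=\inf_{p\in\cP}\ \lim_{r\downarrow0}\ \val\bigl(\{q\in\cP:d(p,q)<r\}\bigr).
\]
\end{theorem}

\begin{proof}
Let $v$ be the right side. Shrinking a class cannot lower its value, so the limits
exist and $\val(\cP)\le v$. Each $p$ has a rule that earns at least $v-\epsilon$
on a neighborhood of $p$. Choose $N$ with $p(\tau>N)<\epsilon$.
By~\eqref{eq:cont}, this inequality persists on a smaller neighborhood $B_p$.
Forced to stop by time $N$, the rule earns at least $v-2\epsilon$ on $B_p$. Now
$(*)$ gives $\val(\cP)\ge v-2\epsilon-\delta$.
\end{proof}

\subsection{Level contracts}

We prove the lower bound on $V$ in Theorem~\ref{thm:main}. Fix $\epsilon>0$ and
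$p\in\cP$. Write $\sigma:=\sigma_p(u,c(p))$ and $\theta:=\theta_p(c(p))$.

\paragraph{Capital and premium}
Choose a finite $v\in[0,u]$ and a string $w$ that come within $\epsilon$ of the
supremum defining $\sigma$. Under $p$ we have $S_n/n\to\mu_p<c(p)$. Hence, as
$c'\uparrow c(p)$, the sets $G(v,c')$ increase to $G(v,c(p))$ up to a $p$-null
set. Also $\theta_p(c')\to\theta$. Fix $c'\in(\mu_p,c(p))$ with
$\theta_p(c')\ge\theta-\epsilon$ and
\[
\gamma:=p\bigl(T^{|w|}X\in G(v,c')\bigm|X^{|w|}=w\bigr)\ge\sigma-2\epsilon .
\]

\paragraph{Entry time}
Let $s_1<s_2<\cdots$ be the times at which an occurrence of $w$ is completed.
Apply the ergodic theorem to the occurrences of $w$, and to those followed by a
sequence in $G(v,c')$. Taking the ratio gives
\[
\frac1M\sum_{j=1}^M 1\bigl(T^{s_j}X\in G(v,c')\bigr)\to\gamma
\qquad p\text{-almost surely.}
\]
Choose $M$ so that the left side has expectation at least $\gamma-\epsilon$, and
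then $N$ so that $p(s_M>N)\le\epsilon$. The local rule draws $j$ uniformly from
$\{1,\ldots,M\}$. It enters at $\tau=\min(s_j,N)$, with capital $v$ and premium
$c'$. By construction,
\[
p\bigl(T^\tau X\in G(v,c')\bigr)\ge\sigma-4\epsilon .
\]

\paragraph{Probability of survival}
The rule survives whenever $T^\tau X\in G(v,c')$. Every sequence $q_k\to p$ in
$\cP$ has a subsequence along which $\mu_{q_k}\to\mu_p+h'$ with
$0\le h'\le h(p)$. So Lemma~\ref{lm:factor} gives
\[
\liminf_{q\to p}q(\surv)\ge\theta_p(c')\,p\bigl(T^\tau X\in G(v,c')\bigr)
\ge\sigma\theta-5\epsilon .
\]
As the tariff is lower semicontinuous, $p$ has a neighborhood $B_p$ on which both
$q(\surv)\ge\sigma\theta-6\epsilon$ and $c'<c(q)$.

By $(*)$, the combined rule is a level contract with $U\le u$ such that, for all
$q\in\cP$,
\[
q(C<c(q))\ge1-\delta,\qquad
q(\surv)\ge\inf_p\sigma_p(u,c(p))\,\theta_p(c(p))-6\epsilon-\delta .
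\]
With Proposition~\ref{pr:ncs}, this proves Theorem~\ref{thm:main}. With
Section~\ref{ss:any}, it also proves Theorem~\ref{thm:any}(a).\qed

\subsection{Adjustable premiums}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:any}(b)]
Fix $p$, a number $0<g'<g(p)$, and a large $K$. The local rule enters at once
with capital $K$. It charges $\Pi_1=g'$, and $\Pi_n=g'+X_{n-1}$ for $n\ge2$. Under
$q$, its average premium tends to $\mu_q+g'$, which is below $c(q)$ for $q$ near
$p$. Also $R_n=K+g'n$. Using $1-x\ge e^{-x/(1-x_0)}$ for $0\le x\le x_0<1$,
\[
q(\surv)=\prod_{n\ge1}\bigl(1-\Fb_q(K+g'n)\bigr)
\ge\exp\Bigl(-\frac{\E_q(X_1-K)^+}{g'\,(1-\Fb_q(K))}\Bigr).
\]
By~\eqref{eq:cont}, $\limsup_{q\to p}\E_q(X_1-K)^+=\E_p(X_1-K)^++h(p)$. For $K$
large and $g'$ close to $g(p)$, the survival probability is thus at least
$e^{-h(p)/g(p)}-\epsilon$ on a neighborhood of $p$. Now apply $(*)$.
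\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:fair}]
Suppose $h\equiv0$. For each $k\ge1$, Theorem~\ref{thm:main} provides a level
contract $(\tau_k,U_k,C_k)$ with ruin probability less than $\eta2^{-k}$ and with
$p(C_k<\mu_p+1/k)\ge1-2^{-k}$, for all $p$. For $n>\tau_1$, let
\[
M_n:=\min\{S_{\tau_k}+U_k+C_kn:\ k\le n,\ \tau_k<n\},
\]
which is known at time $n-1$. Enter at $\tau_1$, and set premiums so that the total
collected through time $n$ is $\max_{\tau_1<i\le n}M_i$. Unless one of the level
contracts is ruined, this total is at least $S_n$ for every $n>\tau_1$. So the
ruin probability is less than $\eta$. Moreover $\limsup_nM_n/n\le\inf_kC_k$, which
is almost surely at most $\mu_p$ by the Borel--Cantelli lemma. The running
maximum obeys the same bound, so the scheme is asymptotically fair.

Now let $\cP$ be convex with $h(p)>0$ for some $p$. An asymptotically fair scheme
satisfies~\eqref{eq:avg} for the tariff $\mu+\epsilon$, for all
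$\epsilon,\delta>0$. By Theorem~\ref{thm:any}(b), its worst-case survival
probability is at most $e^{-h(p)/\epsilon}$ for every $\epsilon>0$.
\end{proof}

\section{Stable premiums and price-dependent demand}\label{s:two}

\subsection{Caps on premium increases}

In this subsection there is no tariff, and the first premium is free. Only later
increases are limited. Let $\Gamma:[0,\infty)\to[0,\infty)$ be nondecreasing, and
suppose that the sequence $a_1:=1$, $a_{n+1}:=\Gamma(a_n)$ increases to infinity.
A scheme \emph{obeys} $\Gamma$ if $\Pi_{n+1}\le\Gamma(\Pi_n)$ for all $n\ge1$. Let
$\phi$ be the piecewise linear function with
\[
\phi(a_1+\dots+a_n)=n,\qquad n=0,1,2,\ldots .
\]
A class is \emph{insurable} by a family of schemes if, for every $\eta>0$, one of
them has ruin probability less than $\eta$ under all $p\in\cP$.

\begin{theorem}\label{thm:cap}
Let $\cP$ be any i.i.d.\ class.
\begin{enumerate}
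\item[(a)] $\cP$ is insurable by level contracts iff the mean is finite and
locally bounded on $\cP$.
\item[(b)] $\cP$ is insurable by schemes obeying $\Gamma$ iff
$p\mapsto\E_p\phi(X_1)$ is finite and continuous on $\cP$.
\end{enumerate}
Both statements hold whatever limit is placed on the capital.
\end{theorem}

\begin{proof}
We use the maximal ergodic inequality: for $f\ge0$,
\begin{equation}\label{eq:max}
q\Bigl(\sum_{i\le n}f(X_i)>n\text{ for some }n\Bigr)\le\E_qf(X_1).
\end{equation}

(a) Suppose $\mu_q\le M$ near $p$, with $M>0$. By~\eqref{eq:max}, zero capital and
premium $3M/\eta$ give ruin probability at most $\eta/3$ there. Now apply $(*)$.
Conversely, if $\mu_p=\infty$, every level contract is almost surely ruined under
$p$. If $\mu_p<\infty$ and $h(p)=\infty$, then Proposition~\ref{pr:ncs}, with
$\delta$ small and $c$ large, shows that the worst-case survival probability of
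every level contract is zero.

(b) \emph{Necessity.} Fix $p$ and a scheme obeying $\Gamma$. Choose $N$ and $k$ so
that
\[
E:=\{\tau\le N,\ \Pi_1\le a_k,\ U\le a_1+\dots+a_{k-1}\}
\]
has $p(E)>1/2$. Then $q(E)>1/2$ for $q$ near $p$. On $E$ we have
$R_n\le a_1+\dots+a_{k+n-1}$, so survival requires $\phi(X_{\tau+n})\le k+n-1$ for
all $n\ge1$. The losses after entry are i.i.d.\ and independent of $E$, and
$\sum_{n\ge1}q(\phi(X_1)>k+n-1)\ge\E_q(\phi(X_1)-k)^+$. Hence, for $q$ near $p$,
\[
q(\text{ruin})\ge\tfrac12\Bigl(1-\exp\bigl(-\E_q(\phi(X_1)-k)^+\bigr)\Bigr).
\]
If $\E_p\phi(X_1)=\infty$, the bound is $1/2$ at $q=p$. Otherwise let
$h_\phi:=\limsup_{q\to p}\E_q\phi(X_1)-\E_p\phi(X_1)$. As in~\eqref{eq:tail},
$\limsup_{q\to p}\E_q(\phi(X_1)-k)^+\ge h_\phi$. The worst-case ruin probability
is thus at least $(1-e^{-h_\phi})/2$, whatever the scheme. Insurability forces
$h_\phi=0$, which together with lower semicontinuity gives continuity at $p$.

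\emph{Sufficiency.} Fix $p$, and choose $K$ with
$\E_p[\phi(X_1)1(X_1>K)]<\eta/4$. By the hypothesis and~\eqref{eq:cont}, the same
inequality holds on a neighborhood $B_p$. Choose $k$ with $K/a_k<\eta/4$. The
local rule enters at once with zero capital, and charges $\Pi_n=a_{k+n-1}$.

Let $\psi$ be piecewise linear with $\psi(\Pi_1+\dots+\Pi_n)=n$ for $n\ge0$. It is
strictly increasing and concave with $\psi(0)=0$, hence subadditive. Also
$\psi(x)\le\min\{\phi(x),x/a_k\}$. Ruin in period $n$ implies
$\sum_{i\le n}\psi(X_i)\ge\psi(S_n)>n$. By~\eqref{eq:max}, the ruin probability
on $B_p$ is at most $\E_q\psi(X_1)<\eta/2$. Apply $(*)$ with $\delta<\eta/2$.
\end{proof}

The condition in (b) is equivalent to
$\lim_{K\to\infty}\limsup_{q\to p}\E_q[\phi(X_1)1(X_1>K)]=0$ for all $p$, so it
depends only on the order of growth of $\phi$. If premiums may rise by a fixed
\emph{amount} per period, the criterion is that $\E_p\sqrt{X_1}$ be finite and
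continuous. If they may rise by a fixed \emph{percentage}, it is that
$\E_p\ln(1+X_1)$ be finite and continuous. The size of the amount or percentage
does not matter.

\begin{example}
The monotone distributions with entropy at most $H>0$ are insurable with
unrestricted premiums~\cite{SA15}. They are not insurable under any percentage
cap. Measuring entropy in nats, spread mass $H/(2\ln m)$ uniformly over
$\{1,\ldots,m\}$, and put the rest at $0$. For large $m$ these distributions lie in
the class. They converge to the point mass at $0$, while $\E\ln(1+X_1)\to H/2$.
\end{example}

\subsection{Demand and losses that depend on the price}

Suppose now that the insurer quotes a price per policy from a finite menu $\cA$.
The quote affects who buys, and hence both income and claims. A model is a family
$p=(p_a)_{a\in\cA}$, where $p_a$ is the law of the net loss $Y$ (claims less
income) in a period with quote $a$. Given its quote, each period is independent of
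the past.

We assume that $Y$ is integer valued with finite mean, that $Y\ge-b$ for a fixed
integer $b\ge1$, and that no $p_a$ is the point mass at $0$. Models converge if
each $p_a$ converges in $\ell_1$. Let $g_a(p):=-\E_{p_a}Y$ be the expected profit.
Before entry, the insurer may try quotes and observe their outcomes without
bearing them. It must enter almost surely, and then commits to one quote and a
finite capital.

\begin{theorem}\label{thm:demand}
For any class $\cP$ of such models, the supremum of the survival probabilities
that can be guaranteed over $\cP$ is
\[
\inf_{p\in\cP}\ \max_{\rho}\ \liminf_{q\to p}
\sum_{a:\,g_a(p)>0}\rho_a\,\frac{g_a(q)^+}{g_a(p)},
\]
where $\rho$ ranges over probability vectors on $\cA$. It equals $1$ iff every
$p\in\cP$ has a quote $a$ such that $g_a(p)>0$ and $g_a$ is continuous at $p$.
\end{theorem}

\begin{proof}
We may take the capital $U$ to be an integer. Let $s_a(q,U)$ be the survival
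probability with quote $a$. For the losses $Y+b$, survival is the event
$G(U+1,b)$. If $g_a(p)>0$, Lemma~\ref{lm:factor}, applied along subsequences,
gives
\begin{equation}\label{eq:dem}
s_a(q,U)-s_a(p,U)\,\frac{g_a(q)^+}{g_a(p)}\to0\qquad\text{as }q\to p .
\end{equation}
In this case $s_a(p,U)\to1$ as $U\to\infty$. If $g_a(p)\le0$, then $s_a(p,U)=0$,
because a random walk with nonnegative drift that is not identically zero is
unbounded above. The function $s_a(\cdot,U)$ is a decreasing limit of continuous
finite-horizon probabilities, so then $s_a(q,U)\to0$ as $q\to p$.

Take any strategy, and let $\rho$ be the law of its committed quote under $p$.
Entry is almost surely finite under $p$, and the law of any fixed number of trials
is continuous in the model. So the law of $(a,U)$ under $q$ converges in total
variation to its law under $p$ as $q\to p$. Averaging the limits above over
$(a,U)$, and using $s_a(p,U)\le1$, gives the upper bound.

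For the lower bound, the local rule at $p$ draws its quote from an optimal $\rho$
and takes $U$ large. By~\eqref{eq:dem}, it comes within $\epsilon$ of the claimed
value on a neighborhood of $p$. Trying all quotes in rotation produces i.i.d.\
vectors with law $\bigotimes_aq_a$ on a countable alphabet. So
Lemma~\ref{lm:restart} applies, and combines the local rules as before.

Finally, $g_a$ is upper semicontinuous, so each ratio in the sum has limit superior
at most $1$. The limit inferior of the sum is therefore Lipschitz in $\rho$, and the
maximum is attained. It equals $1$ iff $\rho$ is carried by profitable quotes
whose ratios tend to $1$.
\end{proof}

\section{Concluding remarks}

Over an infinite horizon, uncertainty about the model enters the price of a level
contract only through the hidden mean. Every other aspect of the uncertainty can
be removed by waiting. The hidden mean has to be paid for in every period, at the
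rate $1/\eta$.

Several questions remain. We have not bounded the waiting time, and for specific
classes one would like to know the tradeoff between waiting time and price.
For nonconvex classes, Example~\ref{ex:marker} shows that the value with freely
adjustable premiums can depend on whether warnings precede large claims, and we
have no formula for it. Theorem~\ref{thm:demand} does not cover an insurer that
changes its quote after entry. Finally, the upper bounds use the countable
alphabet through~\eqref{eq:cont}. Real-valued losses would need a corresponding
assumption on the class or on the precision of the observations.

\section*{Appendix}

For a fixed $c>0$, let $L(X):=\sup_{n\ge1}(S_n-cn)\in[-c,\infty]$. It satisfies
\begin{equation}\label{eq:rec}
L(X)=X_1-c+L(TX)^+ .
\end{equation}
The first lemma is the classical balance identity for a stationary queue
(see~\cite{Loy62,Tak67}). We include its short proof.

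\begin{lemma}\label{lm:balance}
For every stationary ergodic $q$, we have $\E_qL(X)^-=(c-\mu_q)^+$.
\end{lemma}

\begin{proof}
If $\mu_q<c$, then $L$ is almost surely finite, and~\eqref{eq:rec} gives
\[
L(X)^+-L(TX)^+=X_1-c+L(X)^- .
\]
The right side is integrable. The ergodic averages of the left side are
$(L(X)^+-L(T^nX)^+)/n$, which tend to $0$ in probability. So the right side has
mean zero. If $c\le\mu_q<\infty$, note that $L^-$ is nondecreasing in $c$. Thus
$\E_qL^-\le c'-\mu_q$ for all $c'>\mu_q$, and $\E_qL^-=0$. If $\mu_q=\infty$, then
$L=\infty$ almost surely.
\end{proof}

The case $h'=0$ of the next lemma is a form of the continuity theorem for queues.
Passing to a weak limit in~\eqref{eq:rec} is a standard method in that
subject~\cite{Bor76,BFL90}. In the compound Poisson model, a factor of the same
form can be read off the Pollaczek--Khinchine formula~\cite{AA10}.

\begin{lemma}\label{lm:factor}
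Let $q_k\to p$, where all these laws are stationary and ergodic. Suppose that
$\mu_p<c$ and $\mu_{q_k}\to\mu_p+h'$ with $h'\in[0,\infty]$, and put
$\theta:=(1-h'/(c-\mu_p))^+$. Let $\tau$ be a stopping time and $N$ an integer. Let
the event $E\subseteq\{\tau\le N\}$ and the real variable $U$ be determined at time
$\tau$. Then
\[
q_k\bigl(E,\ T^\tau X\in G(U,c)\bigr)\ \longrightarrow\
\theta\;p\bigl(E,\ T^\tau X\in G(U,c)\bigr).
\]
\end{lemma}

\begin{proof}
Let $Q_k$ be the law under $q_k$ of $(X_{j+1},L_j)_{j\ge0}$, where $L_j=L(T^jX)$.
These laws on $(\NN\times[-c,\infty])^\infty$ are tight, since $[-c,\infty]$ is
compact and $q_k\to p$. Let $Q$ be any subsequential weak limit. Under $Q$ the
coordinate sequence is stationary, $X$ has law $p$, and
\begin{equation}\label{eq:recQ}
L_j=X_{j+1}-c+L_{j+1}^+\qquad\text{for all }j,
\end{equation}
because this condition defines a closed set. Since $L_0^-$ is bounded and
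continuous, Lemma~\ref{lm:balance} gives
\begin{equation}\label{eq:mass}
\E_QL_0^-=\lim_k(c-\mu_{q_k})^+=\theta\,(c-\mu_p).
\end{equation}

Let $A:=\{L_0<\infty\}$. By~\eqref{eq:recQ}, $A=\{L_j<\infty\}$ almost surely, for
every $j$. By stationarity, $\E_Q[1_Af(X)]=\E_Q[1_Af(T^jX)]$ for all bounded
measurable $f$. Averaging over $j$ and using the ergodicity of $p$, we get
$\E_Q[1_Af(X)]=Q(A)\,\E_pf$. So $A$ is independent of $X$.

Iterating~\eqref{eq:recQ} gives, for every $n\ge1$,
\[
L_0=\max\Bigl\{\max_{1\le i\le n}(S_i-ci),\ S_n-cn+L_n\Bigr\}.
\]
On $A$, the variable $L_n$ is finite and its law does not depend on $n$, whereas
$S_n-cn\to-\infty$. So the last term tends to $-\infty$ in probability on $A$, and
$L_0=L(X)$ almost surely on $A$. By stationarity, $L_t=L(T^tX)$ on $A$ for every
$t$. Independence and Lemma~\ref{lm:balance} now give
$\E_QL_0^-=Q(A)(c-\mu_p)$. Comparing with~\eqref{eq:mass}, we find $Q(A)=\theta$.

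Fix a string $w$ of length $t$ and a real $v$, and let
$F:=\{X^t=w,\ T^tX\in G(v,c)\}$. The set $F$ is closed, because $\NN$ is discrete.
We have
\[
Q_k(X^t=w,\ L_t<v)\ \le\ q_k(F)\ =\ Q_k\bigl(F\cap\{L_t\le v\}\bigr).
\]
The set on the left is open, and the set on the right is closed. Under $p$, the
supremum defining $L$ is almost surely attained, so $G(v,c)=\{L<v\}$ up to a null
set. Both sets therefore have $Q$-probability $\theta\,p(F)$. This is true of every
subsequential limit $Q$, so the portmanteau theorem gives
$q_k(F)\to\theta\,p(F)$.

Finally, fix the seed. The probability in the statement is then a sum of terms
$q_k(F)$ over the strings $w$, of length at most $N$, at which $\tau$ stops and $E$
holds. The term for $w$ is at most $q_k(w)$, and the law of $X^N$ converges in total
variation. So the limit may be taken term by term. Integrating over the seed
completes the proof.
\end{proof}

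\begin{lemma}\label{lm:hazard}
For every scheme, every i.i.d.\ model $q\in\cP$ and every $\lambda\ge0$,
\[
q\Bigl(\mathrm{survival},\ \sum_{n\ge1}\Fb_q(R_n)\ge\lambda\Bigr)\le e^{-\lambda}.
\]
\end{lemma}

\begin{proof}
Given everything up to time $\tau+n-1$, the reserve $R_n$ is known and
$X_{\tau+n}$ has law $q$. Since $(1-x)e^x\le1$, the products
$\prod_{i\le n}1(X_{\tau+i}\le R_i)\,e^{\Fb_q(R_i)}$ form a nonnegative
supermartingale that starts at $1$. By Fatou's lemma,
$\E_q\bigl[1(\surv)\exp\sum_n\Fb_q(R_n)\bigr]\le1$. Now apply Markov's inequality.
\end{proof}

\end{document}
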